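\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\algnewcommand{\Input}{\item[\textbf{Input:}]}
\algnewcommand{\Output}{\item[\textbf{Output:}]}

\title{Simpler SDP Coloring of 3-Colorable Graphs\\
from a Gaussian Vertex Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Narang and Tang that $3$-colorable
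graphs can be colored with $O(n^{(13-\sqrt{97})/18+\varepsilon})$ colors in
randomized polynomial time. The same proof recovers the stronger bound
$O(n^{1/6+\varepsilon})$ of Deguchi, Kawarabayashi, Yoneda, and Yoneda.

Both earlier proofs propagate Gaussian covers through many levels of
neighborhoods. Ours examines one neighborhood. The vertex with the largest
\emph{absolute} projection on a Gaussian vector is unlikely to be one whose
neighbors obstruct threshold rounding. Removing such vertices one at a time
orders the graph, and a single rounding step, with conflicts settled by this
order, gives a large independent set.
\end{abstract}

\section{Introduction}

We consider the problem of coloring a $3$-colorable graph on $n$ vertices in
polynomial time. Since it is NP-hard to use only three colors~\cite{GJS76},
the aim is to use $n^\alpha$ colors with $\alpha$ small. The best algorithms
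treat high degrees combinatorially and low degrees by semidefinite
programming (SDP).

The combinatorial line begins with Wigderson's exponent $1/2$~\cite{Wig83},
which Blum lowered to $2/5$ and then to $3/8$~\cite{Blu94}. The SDP line
begins with the exponent $1/4$ of Karger, Motwani, and Sudan~\cite{KMS98}.
Blum and Karger combined it with Blum's method to reach $3/14$~\cite{BK97}.
Better rounding~\cite{ACC06,Chl07,BHL26} and better algorithms for dense
graphs~\cite{KT17,KTY24} brought the exponent to $0.19539$. Narang and Tang
then proved the following.

\begin{theorem}[\cite{NT26}]\label{thm:main}
Fix $\varepsilon>0$. Any $3$-colorable graph with $n$ vertices can be
properly colored with $O\bigl(n^{(13-\sqrt{97})/18+\varepsilon}\bigr)$ colors
by a randomized polynomial-time algorithm that succeeds with high
probability.
\end{theorem}

Here $(13-\sqrt{97})/18\approx0.17506$. Related recursions gave the exponents
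$0.17794$~\cite{MM26} and $4/23$~\cite{Ana26}. Deguchi, Kawarabayashi,
Yoneda, and Yoneda~\cite{DKYY26} obtained $1/6+o(1)$ from the basic SDP, and
$0.1537$ from a stronger SDP with computer-verified inequalities. (Their
Table~1 also records a preprint claiming $0.1653$, which we have not seen.)
Their proof of the exponent $1/6$ is the closest earlier work, and the
simplest earlier route to Theorem~\ref{thm:main} that we know.

Our contribution is a proof with no recursion on neighborhoods. We claim no
new exponent.

\paragraph{Notation.}
We write $N(i)$ for the neighborhood of a vertex, $N(S)$ for
$\bigcup_{i\in S}N(i)$, and $\Delta(G)$ for the maximum degree. The letter
$\gamma$ always denotes a standard Gaussian vector, $\Phi$ is the standard
normal distribution function, and $\Phi^c(s)=1-\Phi(s)=\Phi(-s)$. Logarithms
are to base $e$, and $\widetilde O,\widetilde\Omega$ hide powers of $\log n$.

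\subsection{Threshold Rounding of Vector \texorpdfstring{$3$}{3}-Colorings}

A \emph{strict vector $3$-coloring} of $G=(V,E)$ consists of unit vectors
$\{v_i\}_{i\in V}$ with $\ip{v_i}{v_j}=-1/2$ on every edge. Every
$3$-colorable graph has one, and an SDP finds one in polynomial
time~\cite{KMS98}, up to a numerical error that we address at the end of
Section~\ref{sec:order}. For $j\in N(i)$ we can write
\begin{equation}\label{eq:edge}
v_j=-\frac12v_i+\frac{\sqrt3}{2}u_{j\mid i},
\qquad \|u_{j\mid i}\|=1,\qquad u_{j\mid i}\perp v_i.
\end{equation}
For $i\in U\subseteq V$, put
\[
M_{i,U}(\gamma):=\max_{j\in N(i)\cap U}\ip{\gamma}{u_{j\mid i}},
\]
where an empty maximum is $-\infty$. By orthogonality, $M_{i,U}(\gamma)$ is
independent of $\ip{\gamma}{v_i}$.

The rounding of~\cite{KMS98} selects the vertices with
$\ip{\gamma}{v_i}\ge t$ and then discards some of them to destroy all edges.
By~\eqref{eq:edge},
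\begin{equation}\label{eq:survive}
\ip{\gamma}{v_i}\ge t\ \text{ and }\ M_{i,U}(\gamma)<\sqrt3\,t
\quad\Longrightarrow\quad
\ip{\gamma}{v_j}<t\ \text{ for all }j\in N(i)\cap U.
\end{equation}
The obstacle is therefore a vertex for which $M_{i,U}$ usually exceeds
$\sqrt3\,t$. In the language of~\cite{ACC06}, its edge directions form a
\emph{cover}. Narang and Tang exclude a subgraph full of such vertices by
composing covers along long walks and tracking a potential function. Deguchi
et al.\ select local maxima in place of using a threshold, and lift covers
through roughly $\log n$ nested subgraphs. In both proofs the covers
eventually violate a union bound over all $n$ vertices.

\subsection{Outline of the Proof}

The work lies in the following bound for sparse graphs. With $n^{o(1)}$ in
place of $\log n$, it is contained in~\cite[Theorem~3]{DKYY26}.

\begin{theorem}\label{thm:sparse}
Fix $\beta\in[2/3,1]$ and let $\alpha:=\beta/(2+3\beta)$. In a $3$-colorable
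$n$-vertex graph with $\Delta(G)\le n^\beta$, an independent set of size
$\Omega(n^{1-\alpha}/\log n)$ can be found in randomized polynomial time with
high probability.
\end{theorem}

Say that $i$ \emph{leads} $U$ under $\gamma$ if it maximizes
$|\ip{\gamma}{v_i}|$ over $U$. Our algorithm uses leaders to order the
vertices before it rounds.

\begin{algorithm}[H]
\caption{Ordered Gaussian rounding}\label{alg:order}
\begin{algorithmic}[1]
\Input $G=(V,E)$ with a strict vector $3$-coloring $\{v_i\}$, and $t>0$.
\Output An independent set $I$.
\State $U_1\gets V$.
\For{$\ell=1,\ldots,n$}
  \State Draw a fresh $\gamma_\ell$, and let $i_\ell$ be a vertex that leads
  $U_\ell$ under $\gamma_\ell$.
  \State $U_{\ell+1}\gets U_\ell\setminus\{i_\ell\}$.
\EndFor
\State Draw a fresh $\gamma$, and let
$S\gets\{i\in V:\ip{\gamma}{v_i}\ge t\}$.
\State \Return
$I=\{i_\ell\in S:N(i_\ell)\cap U_\ell\cap S=\varnothing\}$.
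\end{algorithmic}
\end{algorithm}

Of two adjacent vertices in $S$, the earlier one is discarded, so $I$ is
independent.

Here is why leaders help. Suppose that $i$ leads $U$ with projection
$-Z<0$. Then~\eqref{eq:edge} pushes the projection of each neighbor up to
$Z/2$, and yet none in $U$ exceeds $Z$. This forces $M_{i,U}\le Z/\sqrt3$.
If $M_{i,U}$ is usually large, we call $i$ \emph{blocked}, and Ehrhard's
inequality shows that so small a value has probability $o(1/n)$. But some
vertex always leads, and there are at most $n$ blocked vertices. Hence the
leader is rarely blocked, and we can apply~\eqref{eq:survive} to it. This
observation replaces the propagation of covers.

\subsection{Organization of the Paper}

Section~\ref{sec:blocked} proves that a blocked vertex rarely leads
(Lemma~\ref{lem:lead}), and Section~\ref{sec:order} deduces
Theorem~\ref{thm:sparse}. Appendix~\ref{app:main} completes the proof of
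Theorem~\ref{thm:main} with the published dense-graph results that
\cite{NT26,DKYY26} also use. Appendix~\ref{app:elementary} is optional. It
shows that, for the exponent in Theorem~\ref{thm:main}, those results can be
replaced by a one-page version of Blum's first algorithm.

\section{Blocked Vertices}\label{sec:blocked}

\subsection{Lower Tails of Gaussian Maxima}

We use two classical facts.

\begin{fact}[Ehrhard's inequality~\cite{Ehr83}]\label{fact:ehrhard}
If $A,B$ are closed convex sets whose Gaussian measures lie in $(0,1)$, and
$0\le\theta\le1$, then
\[
\Phi^{-1}\bigl(\Pr[\gamma\in\theta A+(1-\theta)B]\bigr)
\ge\theta\,\Phi^{-1}\bigl(\Pr[\gamma\in A]\bigr)
+(1-\theta)\,\Phi^{-1}\bigl(\Pr[\gamma\in B]\bigr).
\]
Applied to the sublevel sets of a convex function $M$, this shows that
$s\mapsto\Phi^{-1}(\Pr[M(\gamma)\le s])$ is concave on the interval where it
is finite.
\end{fact}

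\begin{fact}[Mills' ratio]\label{fact:mills}
The function
$e^{s^2/2}\Phi^c(s)=(2\pi)^{-1/2}\int_0^\infty e^{-sy-y^2/2}\,dy$ is
decreasing, and it is $\Theta(1/s)$ as $s\to\infty$.
\end{fact}

The next lemma compares a Gaussian maximum with one Gaussian of variance
$1/b^2$. Its method, Ehrhard's inequality together with a union bound at a
higher threshold, comes from~\cite[Lemma~2.4]{NT26} and~\cite{MM26}.

\begin{lemma}[Tail comparison]\label{lem:tail}
Let $a>0$ and $b>1$. Let $M=\max_{j\le m}\ip{\gamma}{y_j}$, where
$y_1,\ldots,y_m$ are unit vectors, $m\ge1$, and $2\log m\le a^2/(b^2-1)$. If
the inequality
\[
\Pr[M\le s]<\Phi(bs-a)
\]
holds at some $s=s_0\le a/b$, then it holds for all $s\le s_0$.
\end{lemma}

\begin{proof}
Put $z:=a/(b^2-1)$ and $T:=bz$. Then $bT-a=z>0$, so $T>s_0$. Also
$T^2-z^2=a^2/(b^2-1)\ge2\log m$. A union bound and Fact~\ref{fact:mills} give
\[
\Pr[M>T]\le e^{(T^2-z^2)/2}\,\Phi^c(T)\le\Phi^c(z).
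\]
Thus $F(s):=\Phi^{-1}(\Pr[M\le s])$ satisfies $F(T)\ge bT-a$. Suppose that
$F(s)\ge bs-a$ also held for some $s<s_0$. Since
$\Pr[M\le T]\le\Phi(T)<1$, the function $F$ would be finite on $[s,T]$, and
hence concave there by Fact~\ref{fact:ehrhard}. This would give
$F(s_0)\ge bs_0-a$, contrary to the hypothesis.
\end{proof}

\subsection{Blocked Vertices Rarely Lead}

Let $G,\beta,\alpha$ be as in Theorem~\ref{thm:sparse}, with $n$ large.
Define positive numbers $a,b,x,t$ by
\begin{equation}\label{eq:parameters}
a^2:=\frac{8\beta\log n}{3\beta-1},\qquad
b^2:=\frac{3+3\beta}{3\beta-1},\qquad
x:=\frac{a}{1+3b^2},\qquad
t:=\sqrt3\,bx.
\end{equation}
Then $b>1$, and substitution gives
\begin{equation}\label{eq:identities}
\frac{a^2}{b^2-1}=2\beta\log n,\qquad
\frac{a^2}{1+b^2/3}=2\log n,\qquad
t^2+x^2=\frac{a^2}{1+3b^2}=2\alpha\log n.
\end{equation}
The first identity lets us apply Lemma~\ref{lem:tail} to a neighborhood, and
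the second will pay for a union bound over $n$ vertices. These two determine
$a$ and $b$. The third gives the size of the independent set. In the main
case $\beta=2/3$, we have $\alpha=1/6$, $b=\sqrt5$, $a=16x$,
$t=\sqrt{15}\,x$, and $n=e^{48x^2}$.

\begin{definition}[Blocked vertex]
A vertex $i\in U$ is \emph{blocked in $U$} if
$\Pr[M_{i,U}(\gamma)\le\sqrt3\,t]<\Phi^c(x)$.
\end{definition}

\begin{lemma}\label{lem:lead}
If $i$ is blocked in $U$, then
$\Pr[\,i\text{ leads }U\text{ under }\gamma\,]
\le4\Phi^c(\sqrt{2\log n})=o(1/n)$.
\end{lemma}

\begin{proof}
Let $M:=M_{i,U}(\gamma)$ and $Z:=-\ip{\gamma}{v_i}$, so that $Z$ is a
standard Gaussian independent of $M$. If $i$ leads $U$ and $Z\ge0$, then
by~\eqref{eq:edge} every $j\in N(i)\cap U$ satisfies
\[
\frac Z2+\frac{\sqrt3}{2}\ip{\gamma}{u_{j\mid i}}=\ip{\gamma}{v_j}\le Z,
\]
and so $M\le Z/\sqrt3$. Replacing $\gamma$ by $-\gamma$ preserves the leaders
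and changes the sign of $Z$. Therefore
\begin{equation}\label{eq:lead}
\Pr[\,i\text{ leads }U\,]\le2\Pr\bigl[M\le Z/\sqrt3\bigr].
\end{equation}

Since $i$ is blocked, it has at least one neighbor in $U$, and it has at most
$n^\beta$. At $s_0=\sqrt3\,t$ we have $bs_0-a=-x<0$, so being blocked is the
hypothesis of Lemma~\ref{lem:tail}. Hence $\Pr[M\le s]<\Phi(bs-a)$ for all
$s\le\sqrt3\,t$. Condition on $Z$, and use this bound with $s=Z/\sqrt3$
whenever $Z\le3t$. We obtain
\[
\Pr\bigl[M\le Z/\sqrt3\bigr]
\le\Phi^c(3t)+\E\,\Phi\Bigl(\frac{bZ}{\sqrt3}-a\Bigr)
=\Phi^c(3t)+\Phi^c\Bigl(\frac{a}{\sqrt{1+b^2/3}}\Bigr).
\]
The equality holds because the expectation is $\Pr[Z'-bZ/\sqrt3\le-a]$ for an
independent standard Gaussian $Z'$. By~\eqref{eq:identities}, the last term
equals $\Phi^c(\sqrt{2\log n})$. The term $\Phi^c(3t)$ is smaller, because
$t^2\ge3x^2$ and $\alpha\ge1/6$ give
$9t^2\ge\frac{27}{4}(t^2+x^2)\ge\frac94\log n$. The lemma now follows
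from~\eqref{eq:lead} and Fact~\ref{fact:mills}.
\end{proof}

\section{The Random Order}\label{sec:order}

It remains to apply Lemma~\ref{lem:lead} at each position of the order.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Run Algorithm~\ref{alg:order} with $t$ as in~\eqref{eq:parameters}, and fix
$\ell$. The vector $\gamma_\ell$ is independent of $U_\ell$. Conditioning on
$U_\ell$ and summing Lemma~\ref{lem:lead} over its blocked vertices shows
that $i_\ell$ is blocked in $U_\ell$ with probability at most
$4n\Phi^c(\sqrt{2\log n})$. For large $n$ this is at most $1/2$.

Now condition on the whole order, which is independent of $\gamma$, and
suppose that $i_\ell$ is not blocked in $U_\ell$. The variable
$M_{i_\ell,U_\ell}(\gamma)$ is independent of $\ip{\gamma}{v_{i_\ell}}$ and
equals $\sqrt3\,t$ with probability zero. So by~\eqref{eq:survive}, the
vertex $i_\ell$ belongs to $I$ with probability at least
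$\Phi^c(t)\Phi^c(x)$. Summing over $\ell$ and using Fact~\ref{fact:mills}
and~\eqref{eq:identities},
\[
\E|I|\ge\frac n2\,\Phi^c(t)\,\Phi^c(x)
=\Omega\Bigl(\frac{n\,e^{-(t^2+x^2)/2}}{tx}\Bigr)
=\Omega\Bigl(\frac{n^{1-\alpha}}{\log n}\Bigr).
\]
Since $|I|\le n$, one run gives $|I|\ge\frac12\E|I|$ with probability at
least $\E|I|/(2n)\ge1/n$. The best of $n^2$ runs falls short of this size
with probability at most $e^{-n}$.
\end{proof}

\paragraph{Numerical precision.}
Solving the SDP to sufficient accuracy and normalizing gives unit vectors for
which~\eqref{eq:edge} holds up to an added vector of norm at most $n^{-10}$.
We used~\eqref{eq:edge} only in~\eqref{eq:survive} and~\eqref{eq:lead}, each
time to rewrite at most $n$ halfspaces. Moving the unit normal of a halfspace
by $\eta$ changes the halfspace on a set of Gaussian measure $O(\sqrt\eta)$.
The two probability bounds therefore change by $O(n^{-4})$, which is
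negligible.

\section*{Acknowledgments}

Threshold rounding is from~\cite{KMS98}, and its analysis through the edge
directions $u_{j\mid i}$ is from~\cite{ACC06}. Lemma~\ref{lem:tail} reworks
estimates of~\cite{NT26,MM26}. Paouris and Valettas~\cite{PV18} had earlier
used Ehrhard's inequality for lower tails of convex functions. The exponent
$\beta/(2+3\beta)$ is due to~\cite{DKYY26}, whose algorithm also removes
easily selected vertices in stages. To our knowledge, the ordering by leaders
and Lemma~\ref{lem:lead} are new.

\paragraph{Statement of AI Use.}
The argument and the text were produced by Claude, an AI system.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Call two distinct vertices a \emph{forced pair} if they have the same color
in every $3$-coloring. Following Blum~\cite{Blu94}, \emph{progress toward a
$k$-coloring} means finding a forced pair, an independent set of size
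$\widetilde\Omega(n/k)$, or a nonempty independent set $S$ with
$|N(S)|=\widetilde O(k|S|)$. We quote two results about $3$-colorable
$n$-vertex graphs.

\begin{theorem}[{\cite[Theorem~1]{KTY24}}]\label{thm:dense}
When the minimum degree is $d>\sqrt n$, a polynomial-time algorithm makes
progress toward a $k$-coloring for some $k=n^{o(1)}\sqrt{n/d}$.
\end{theorem}

\begin{theorem}[{\cite{Blu94,KT17}; see \cite[Section~2]{KTY24}}]
\label{thm:combine}
Fix $\theta,\beta\in(0,1)$. If progress toward an $n^\theta$-coloring can be
made in polynomial time both on graphs of maximum degree at most $n^\beta$
and on graphs of minimum degree at least $n^\beta$, then all $3$-colorable
graphs can be colored with $\widetilde O(n^\theta)$ colors in polynomial
time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta=2/3$ and any fixed $\theta\in(1/6,1)$. Theorems~\ref{thm:sparse}
and~\ref{thm:dense} supply the two hypotheses of Theorem~\ref{thm:combine},
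so we obtain $\widetilde O(n^\theta)$ colors. The sparse routine is called
polynomially many times, on graphs with at most $n$ vertices. With $n^2$ runs
per call, each call fails with probability at most $e^{-n}$, so with high
probability none fails. Finally, $\sqrt{97}<10$ gives
$1/6<(13-\sqrt{97})/18$, and we choose $\theta$ between these two numbers.
\end{proof}

\section{An Elementary Treatment of the Dense Case}\label{app:elementary}

We now derive Theorem~\ref{thm:main} from Theorem~\ref{thm:sparse} a second
time, without Theorems~\ref{thm:dense} and~\ref{thm:combine}. The dense step
is that of Blum's $\widetilde O(n^{2/5})$ algorithm~\cite{Blu94}, written
with random-walk weights. The split by degree follows~\cite{BK97,KT17}. We
use one outside result.

\begin{fact}[\cite{BE85}]\label{fact:cover}
Minimum-weight vertex cover on graphs with at most $n$ vertices has a
polynomial-time $(2-1/\kappa)$-approximation with $\kappa=O(\log n)$. In
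particular, if the total weight is $1$ and some independent set has weight at
least $1/2$, then the complement of the cover found is an independent set of
weight at least $1/(2\kappa)$.
\end{fact}

Let $\alpha:=(13-\sqrt{97})/18$ and $\beta:=1-3\alpha/2\approx0.737$. The
equation $9\alpha^2-13\alpha+2=0$ says exactly that
$\alpha=\beta/(2+3\beta)$, so Theorem~\ref{thm:sparse} applies to this pair.
For large $n$, put $k:=n^\alpha$ and $d:=n^\beta/16=n/(16k^{3/2})$.

\begin{lemma}\label{lem:blum}
Let $H$ be a nonempty $3$-colorable graph with at most $n$ vertices and
minimum degree at least $d$. In polynomial time we can find a forced pair of
$H$, or a nonempty independent set $S$ with
$|S\cup N(S)|=O(k\log n)\,|S|$, where neighborhoods are taken in $H$.
\end{lemma}

\begin{proof}
Any independent set of size $\Omega(n/(k\log n))$ will serve as $S$.

Suppose first that $C=N(p)\cap N(q)$ has size at least $n/k^2$ for some
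$p\ne q$. If a $3$-coloring gives $p$ and $q$ different colors, then it is
constant on $C$, and $N(C)$ induces a bipartite graph. So if $N(C)$ is not
bipartite, then $p,q$ is a forced pair. If $N(C)$ is bipartite and
$|N(C)|\ge n/k$, return its larger side. Otherwise $|N(C)|<n/k\le k|C|$. The
set $C\subseteq N(p)$ is bipartite, and its larger side $S$ satisfies
$|N(S)|\le2k|S|$.

Now suppose that any two distinct vertices have fewer than $n/k^2$ common
neighbors. Let $w_r(y)$ be the probability that a two-step random walk from
$r$ ends at $y$. Then
\[
w_r(r)\le\frac1d,\qquad
w_r(y)\le\frac{n}{k^2d^2}=\frac{256k}{n}\quad(y\ne r).
\]
Fix a $3$-coloring, choose $r$ with probability proportional to its degree,
and take a random walk $r\to j\to y$. Given $j$, the vertices $r$ and $y$ are
independent and uniform in $N(j)$, where only two colors occur. They
therefore have the same color with probability at least $1/2$. So for some
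$r$, the color class of $r$ has $w_r$-weight at least $1/2$. Apply
Fact~\ref{fact:cover} to every $w_r$ and keep the largest independent set
found. Its size is at least
$\bigl(\frac1{2\kappa}-\frac1d\bigr)\frac{n}{256k}=\Omega(n/(k\log n))$.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:main}]
We first find a forced pair of $G$ or an independent set of size
$\Omega(n/(k\log n))$. Start with $H=G$ and $I=R=\varnothing$, and repeat the
following until $H$ is empty. If a vertex has degree less than $d$ in $H$,
move it from $H$ to $R$. Otherwise apply Lemma~\ref{lem:blum}. If it returns
a forced pair of $H$, that pair is also forced in $G$, and we stop. If it
returns $S$, add $S$ to $I$ and delete $S\cup N(S)$ from $H$. The set $I$
stays independent.

If $|R|<n/2$ at the end, the deleted sets $S\cup N(S)$ cover at least $n/2$
vertices, so $|I|=\Omega(n/(k\log n))$. Suppose instead that $|R|\ge n/2$.
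Since $R$ spans at most $d|R|$ edges, at least half of its vertices have at
most $4d$ neighbors in $R$. These $m\ge n/4$ vertices induce a graph of
maximum degree at most $4d\le m^\beta$, and Theorem~\ref{thm:sparse} gives
the required independent set.

To color $G$, merge the forced pair, or give the independent set a new color
and delete it. Both operations preserve $3$-colorability, and a coloring of
the merged graph gives one of the original. Repeat on the smaller graph until
a bounded number of vertices remain, and give those their own colors. While
the number of vertices lies in $(m/2,m]$, we spend $O(m^\alpha\log m)$
colors. Summing over $m=n,n/2,n/4,\ldots$ gives $O(n^\alpha\log n)$ colors.
The failure probability is bounded as in Appendix~\ref{app:main}.
\end{proof}

\end{document}
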